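# Sharp bounds and exact values for the Ramsey upper density of locally finite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lamaison determined the Ramsey upper density ρ(H) of a locally finite graph up to a factor of 2. We replace his lower bound by the best possible one. For connected graphs of chromatic number k, the minimum of ρ(H) is 1/max{k, 2k−4}. Our theorem also gives exact values: every connected, triangle-free, locally finite graph of chromatic number k ≥ 3 has ρ(H) = 1/(k−1). We then prove Lamaison's conjectured formula for the function f that governs the density of forests. Finally, we determine the density of the infinite F-factor for every finite graph F, answering a question of Balogh and Lamaison.

## 1. Introduction

All graphs are countable. The upper density of S ⊆ ℕ is $\bar d(S)=\limsup_n |S\cap[n]|/n$. For an infinite graph H, the *Ramsey upper density* ρ(H) is the supremum of all d such that every red/blue colouring of the edges of $K_{\mathbb N}$ has a monochromatic copy of H whose vertex set has upper density at least d. We write ω·F for the disjoint union of infinitely many copies of F, and N(I) for the set of vertices outside I with a neighbour in I.

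### 1.1 The best previous results

**Chromatic number and degree.** Let H be infinite and locally finite. Lamaison's main theorem [L, Theorem 1] has three parts. If H has infinitely many components, then ρ(H) ≥ 1/2. If it has finitely many components and χ(H) = ∞, then ρ(H) = 0. In the remaining case, if χ(H) = k and b of the components are infinite, then

$$\min\Big\{\frac b{2(k-1)},\frac12\Big\}\le\rho(H)\le\min\Big\{\frac b{k-1},1\Big\}.\tag{1}$$

He showed that the upper bound is attained whenever b < k. He noted that no graph was known to attain the lower bound, except when it equals 1/2.

Corsten, DeBiasio and McKenney [CDM] independently proved ρ(H) ≥ 1/(2k−2), for a wider class of graphs. They also proved ρ(H) ≥ 1/(2Δ−2) for graphs of maximum degree Δ ≥ 2.

**Expansion.** Lamaison defined a function f by an optimisation problem over Lipschitz functions, recalled in Section 5, and set f(0) = 1 and f(∞) = 1/2. Put

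$$\lambda(H)=\liminf_{n\to\infty}\frac1n\min\{|N(I)|: I\text{ independent},\ |I|=n\}.$$

He proved [L, Theorems 3 and 4] that every locally finite H satisfies

$$\rho(H)\le f(\lambda(H)),\tag{2}$$

with equality for forests and for bipartite graphs whose automorphism orbits are all infinite. This extends the value (12+√8)/17 for the infinite path, found in [CDLL]. He also proved

$$\frac{x+1}{2x+1}\le f(x)\le f^*(x):=\begin{cases}\dfrac{2x^2+3x+7+2\sqrt{x+1}}{4x^2+4x+9},&0\le x<3,\\[2mm]\dfrac{x+1}{2x},&x\ge3.\end{cases}\tag{3}$$

He showed that $f=f^*$ on [0,1] and conjectured equality everywhere.

Balogh and Lamaison [BL] proved ρ(ω·F) ≥ f(|V(F)|/α(F) − 1) and ρ(ω·K₃) = f(2) ≥ 1 − 1/√7 ≈ 0.622. They asked whether (2) is an equality for every ω·F.

### 1.2 New results

**Theorem 1.** *Let H be an infinite, locally finite graph with χ(H) = k < ∞ and finitely many components, b of them infinite. Let t ≥ 1 be an integer such that every infinite component has infinitely many vertices whose neighbourhood induces a t-colourable graph. Then*

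$$\rho(H)\ \ge\ \frac{b}{\max\{2b,\ b+t,\ 2t-2,\ k-1\}}.\tag{4}$$

*For all b ≥ 1 and 1 ≤ t ≤ k−1, equality holds for some such H.*

*If H is connected, then in every colouring ℕ can be partitioned into a finite set and at most max{t+1, 2t−2, k−1} monochromatic copies of H.*

The value t = k−1 is always admissible. Combining Theorem 1 with the upper bound in (1) gives the following.

**Corollary 2.**

*(a) For all k ≥ 2 and b ≥ 1, the best possible lower bound in (1) is*
$$\frac b{\max\{2b,\ b+k-1,\ 2k-4\}}.$$

*(b) If k−1 ≥ max{2b, b+t, 2t−2} in Theorem 1, then ρ(H) = b/(k−1). In particular, ρ(H) = 1/(k−1) for every infinite, connected, triangle-free, locally finite graph of chromatic number k ≥ 3.*

Part (a) strictly improves the lower bound in (1) whenever that bound is below 1/2. It also shows that k and b cannot determine ρ(H) up to any absolute factor smaller than 2.

For the j-th power of the infinite path, Theorem 1 gives a partition into a finite set and at most max{j+1, 2j−2} copies. The earlier bounds were $2^{2j-1}$ in general and 4 for j = 2 [ESSS].

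**Theorem 3.** *For Δ ≥ 2, let c(Δ) be the infimum of ρ(H) over infinite graphs of maximum degree at most Δ. Then c(Δ) ≥ 1/max{Δ, 2Δ−4}. Moreover c(3) = 1/3, c(4) = 1/4, and c(Δ) = (1+o(1))/(2Δ) as Δ → ∞.*

**Theorem 4.** *For every x ≥ 0 we have $f(x)=f^*(x)$.*

**Theorem 5.** *For every finite graph F with at least one vertex,*
$$\rho(\omega\cdot F)=f^*\Big(\min_{I\ne\emptyset\text{ independent in }F}\frac{|N(I)|}{|I|}\Big).$$

Theorem 4 makes the density of every locally finite forest explicit. For example, the infinite binary tree has density (21+√12)/33 ≈ 0.741, and so does ω·K₃. For j ≥ 3, the infinite j-ary tree and $\omega\cdot K_{j+1}$ both have density (j+1)/(2j). This settles both open problems in [L].

Ultrafilters were used to embed monochromatic graphs in [ESSS] and [CDM]. The new idea behind Theorem 1 is to consider all ultrafilters at once and group them into monochromatic classes.

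## 2. The lower bound in Theorem 1

Fix a red/blue colouring of $K_{\mathbb N}$. Every definition and statement in this section also applies with the colours exchanged.

### 2.1 Ultrafilters

"Ultrafilter" always means a nonprincipal ultrafilter on ℕ. Let $N_R(n)$ and $N_B(n)$ be the red and blue neighbourhoods of n. For an ultrafilter U, the sets

$$R(U)=\{n:N_R(n)\in U\},\qquad B(U)=\{n:N_B(n)\in U\}$$

partition ℕ. For ultrafilters U and V, possibly equal, call the arc U→V *red* if R(V) ∈ U and *blue* if B(V) ∈ U. The *colour of U* is the colour of U→U. Put C(U) = R(U) if U is red, and C(U) = B(U) if U is blue. Thus C(U) ∈ U.

Two red ultrafilters are *linked* if at least one of the arcs between them is red. The connected components of this relation are the *red classes*. Both arcs between members of different red classes are blue.

**Lemma 6.** *For every S ⊆ ℕ there are finitely many ultrafilters U, each containing S, whose sets C(U) cover all but finitely many elements of S.*

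*Proof.* Suppose not. Then S, the cofinite sets, and the sets ℕ∖C(U) for U ∋ S together have the finite intersection property. An ultrafilter V containing all of them contains both C(V) and its complement, a contradiction. ∎

### 2.2 Embedding

A *red plan* for a locally finite graph G gives each vertex v a *rank* in {0,1,2} and an ultrafilter $U_v$, its *label*, subject to two conditions:

- the vertices of rank 0 form an independent set;
- $U_u\to U_v$ is red whenever uv is an edge with rank(u) ≤ rank(v).

The plan *captures* an integer n if infinitely many vertices z of rank 0 satisfy $n\in R(U_w)$ for all w ∈ N(z).

**Lemma 7.** *Suppose that each of finitely many locally finite graphs has a red or a blue plan. Then there are disjoint copies of these graphs, each in the colour of its plan, that together cover every captured integer.*

*Proof.* List the vertices of the disjoint union in a sequence in which each vertex comes after all its neighbours of smaller rank. This is possible because only finitely many vertices can be reached from a given vertex along paths of strictly decreasing rank. If u precedes a neighbour v, then rank(u) ≤ rank(v).

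We define the embedding φ in this order. Suppose that v belongs to a graph with a red plan; the blue case is symmetric. Let φ(v) be the least unused element of

$$Q_v=\bigcap_{u\in N(v)\text{ earlier}}N_R(\varphi(u))\ \cap\bigcap_{w\in N(v)\text{ later}}R(U_w).$$

For an earlier neighbour u we have $\varphi(u)\in Q_u\subseteq R(U_v)$, so $N_R(\varphi(u))\in U_v$. For a later neighbour w the arc $U_v\to U_w$ is red, so $R(U_w)\in U_v$. Hence $Q_v\in U_v$, and $Q_v$ is infinite. So φ is well defined and injective, and every edge gets the right colour.

A vertex of rank 0 has no earlier neighbours. A captured integer n therefore lies in $Q_z$ for infinitely many z. If n were never used, all these z would have distinct images smaller than n, which is impossible. ∎

Now fix H, k, b and t as in Theorem 1. Call S ⊆ ℕ *red-good* if every component of H has a red plan, and the plan of each infinite component can be chosen to capture all of S.

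**Lemma 8.**

*(a) If s ≥ 1 and $U_1,\dots,U_s$ lie in one red class, then $\bigcup_i R(U_i)$ is red-good.*

*(b) If $U_1,\dots,U_t$ lie in distinct red classes and $W=\bigcap_iB(U_i)$ belongs to a blue ultrafilter V, then W is blue-good.*

*(c) If $U_1,\dots,U_k$ lie in distinct red classes, then the set of integers that lie in at most one of the sets $R(U_i)$ is blue-good.*

*Proof.* (a) In finite components, give every vertex rank 1 and label $U_1$.

Choose a sequence $V_0,V_1,\dots$ in the class such that consecutive terms are equal or linked, and each $U_i$ occurs infinitely often. In an infinite component, let $L_0,L_1,\dots$ be the distance layers from a fixed vertex. They are all nonempty. Label the block $L_{3j}\cup L_{3j+1}\cup L_{3j+2}$ by $V_j$.

Give rank 0 to one vertex $z_j\in L_{3j+1}$ for each j. If $V_j\to V_{j+1}$ is red, give rank 2 to $L_{3j+3}$. Otherwise $V_{j+1}\to V_j$ is red, and we give rank 2 to $L_{3j+2}$. All remaining vertices get rank 1.

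Edges inside a block satisfy the plan condition because $V_j$ is red. Edges between blocks satisfy it by the choice of ranks. All neighbours of $z_j$ have label $V_j$, so the plan captures every $R(U_i)$.

(b) The arcs V→V, $V\to U_i$ and $U_i\to U_j$ for i ≠ j are all blue. In each infinite component, use local finiteness to choose infinitely many vertices z, at pairwise distance at least 4, whose neighbourhoods are t-colourable.

Give each such z rank 0 and label V. Give N(z) rank 2, and label it by $U_1,\dots,U_t$ according to a proper colouring. Give all other vertices of H rank 1 and label V. The sets N(z) are disjoint and have no edges between them, so this is a blue plan. It captures W on each infinite component.

(c) Label H by $U_1,\dots,U_k$ according to a proper colouring. Both arcs along every edge are then blue.

Fix an infinite component and an index i. Infinitely many vertices of the component have no neighbour labelled $U_i$. Indeed, if that label occurs infinitely often, the vertices carrying it qualify. Otherwise all but finitely many vertices qualify, by local finiteness.

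So we can greedily choose an independent set in the component that contains infinitely many such vertices for every i. Give these sets rank 0, and give all other vertices of H rank 1. The plan on each infinite component captures $\bigcap_{j\ne i}B(U_j)$ for every i. ∎

### 2.3 Covering ℕ by good sets

**Lemma 9.** *After possibly exchanging the colours, all but finitely many integers are covered by one of the following:*

1. *at most t−1 red-good sets and at most t−1 blue-good sets;*
2. *t red-good sets and one blue-good set;*
3. *at most k−1 red-good sets.*

*Proof.* Suppose first that each colour has at most t−1 classes. Apply Lemma 6 to ℕ and group the resulting ultrafilters by class. Lemma 8(a) gives outcome 1.

Otherwise we may assume that $U_1,\dots,U_t$ lie in distinct red classes. The sets $R(U_i)$ are red-good, and the complement of their union is $W=\bigcap_iB(U_i)$. If a blue ultrafilter contains W, then Lemma 8(b) gives outcome 2. So assume that every ultrafilter containing W is red.

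If there are at most k−1 red classes, apply Lemma 6 to W. Group the resulting red ultrafilters, together with $U_1,\dots,U_t$, by class. Lemma 8(a) gives outcome 3.

Otherwise, choose $U'_1,\dots,U'_k$ in distinct red classes. For i ≠ j, the set $W\cap R(U_i')\cap R(U_j')$ is finite. If it were infinite, an ultrafilter containing it would be red and linked to both $U_i'$ and $U_j'$. So the blue-good set given by Lemma 8(c) contains all but finitely many elements of W. This gives outcome 2. ∎

If H is connected, take one copy of H for each good set in Lemma 9 and apply Lemma 7. This proves the partition statement in Theorem 1.

To prove (4), shrink the good sets so that they are disjoint. Choose a sequence n → ∞ along which |S∩[n]|/n converges for each of these sets S, and call the limit the *weight* of S. The weights sum to 1.

Let d be the supremum of the upper densities of monochromatic copies of H. Any b or fewer good sets of one colour are covered by a single copy of H. To see this, assign them to the infinite components, with repetitions if necessary, and apply Lemma 7.

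By choosing the heaviest sets, we see that p good sets of one colour have total weight at most d·max{b,p}/b. The three outcomes therefore give, respectively,

$$b\le 2d\max\{b,t-1\},\qquad b\le d\,(\max\{b,t\}+b),\qquad b\le d\max\{b,k-1\}.$$

Each of these implies (4). ∎

## 3. Sharpness of Theorem 1

For p, p′ ≥ 1, partition ℕ into sets $R_1,\dots,R_p,B_1,\dots,B_{p'}$, each a union of residue classes to a common modulus. Write $R=\bigcup R_i$ and $B=\bigcup B_j$. Define a colouring $\mathcal C(p,p')$ as follows.

- Edges inside a set $R_i$ are red, and edges between different sets $R_i$ are blue.
- Edges inside a set $B_j$ are blue, and edges between different sets $B_j$ are red.
- An edge between R and B is red if its smaller endpoint lies in R, and blue otherwise.

Colouring by the smaller endpoint is used in [L] and [CDM]. Similar block patterns occur in the finite constructions of [ABS].

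Let φ be a red embedding of a graph G, and put X = φ⁻¹(B). Three facts follow directly from the definition.

- **(F1)** G[X] has no clique on p′+1 vertices.
- **(F2)** If y ∈ X is adjacent to z ∉ X, then φ(z) < φ(y).
- **(F3)** If G−X is connected, then its image lies in a single $R_i$.

Let $G_t$ have levels $L_1,L_2,\dots$ with $|L_j|=j!$. Join a vertex of $L_i$ to a vertex of $L_j$ exactly when 1 ≤ |i−j| ≤ t. This graph is connected and locally finite. Its chromatic number is t+1, so all its neighbourhoods are t-colourable.

**Lemma 10.** *Let φ be a red embedding of $G_t$ in $\mathcal C(p,p')$. If p′ ≤ t, then φ(X) has density zero. If p′ ≤ t−1, then the rest of the image lies in a single $R_i$. The symmetric statements hold for blue embeddings.*

*Proof.* Call a level *clean* if it is disjoint from X.

Suppose that p′ ≤ t. We may assume that X is infinite. For large n, let j be the largest index such that some $y\in X\cap L_j$ has φ(y) ≤ n. Then j → ∞ as n → ∞. By (F1), one of $L_{j+1},\dots,L_{j+t}$ is clean. By (F2), that level is mapped into [n], so n ≥ (j+1)!. Hence

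$$|\varphi(X)\cap[n]|\le\sum_{i\le j}i!\le 2\,j!\le\frac{2n}{j+1}=o(n).$$

Now suppose that p′ ≤ t−1. By (F1), any t consecutive levels include a clean one. So successive clean levels are completely joined, and every vertex has a neighbour in a clean level. Thus $G_t-X$ is connected, and (F3) applies. ∎

Given b and 1 ≤ t ≤ k−1, let H consist of b disjoint copies of $G_t$, with a $K_k$ attached to one of them by a single edge. Then H satisfies the hypotheses of Theorem 1. We have four upper bounds.

- By (1), ρ(H) ≤ b/(k−1).
- Use $\mathcal C(1,1)$ with both sets of density 1/2. Lemma 10 gives ρ(H) ≤ 1/2.
- For t ≥ 2, use $\mathcal C(t-1,t-1)$ with all sets of equal density. Up to a set of density zero, a monochromatic copy of H lies in at most b of the sets. So ρ(H) ≤ b/(2t−2).
- For t ≥ 2, use $\mathcal C(t,1)$, with each $R_i$ of density 1/(b+t) and B of density b/(b+t). Up to a set of density zero, a red copy of H lies in at most b of the sets $R_i$, and a blue copy lies in B. So ρ(H) ≤ b/(b+t).

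When t = 1, the terms b+t and 2t−2 are at most 2b. So equality holds in (4) in all cases, and Theorem 1 is proved. ∎

## 4. Bounded degree: proof of Theorem 3

**Lower bound.** Let H have maximum degree at most Δ. If H has infinitely many components, then ρ(H) ≥ 1/2 by [L, Theorem 1].

Otherwise, consider a vertex of an infinite component. Its neighbourhood has at most Δ vertices. It is not a $K_\Delta$, since then the component would be $K_{\Delta+1}$. So it is (Δ−1)-colourable. Theorem 1, with t = Δ−1, k ≤ Δ+1 and b ≥ 1, gives ρ(H) ≥ 1/max{Δ, 2Δ−4}.

Applying (1) to the disjoint union of an infinite path and $K_{\Delta+1}$ gives c(Δ) ≤ 1/Δ. Hence c(3) = 1/3 and c(4) = 1/4.

**Asymptotic upper bound.** Fix an integer ℓ ≥ 3 and put d = 2ℓ⁴. For every m there is a bipartite graph J, with sides of size m and maximum degree at most d, in which any two sets of size at least m/ℓ² on opposite sides are joined by an edge. Indeed, the union of d independent random perfect matchings fails with probability at most $4^m e^{-dm/\ell^4}<1$.

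For large Δ, put m = Δ − (ℓ²+1)d. Take the infinite rooted tree in which every node has ℓ² children. Replace each node by a clique $K_m$ and each edge by a copy of J. The resulting graph H has maximum degree at most Δ.

Put p = ⌊(1−2/ℓ)m⌋ and use $\mathcal C(p,p)$ with all sets of density 1/(2p). By symmetry it suffices to consider a red embedding φ of H. Let X = φ⁻¹(B). By (F1), each node clique has at least 2m/ℓ vertices outside X. Hence H−X is connected, and its image lies in one set $R_i$.

Fix n. Let Y = {y ∈ X : φ(y) ≤ n} and Z = N(Y)∖X. By (F2), $|Z|\le|R_i\cap[n]|$. Consider a node clique K that meets Y.

- If |Y∩K| < m/ℓ², then K contains at least 2m/ℓ ≥ ℓ|Y∩K| vertices of Z.
- Otherwise, each child of K contains at least 2m/ℓ − m/ℓ² ≥ m/ℓ vertices of Z. Together the children contain at least ℓm ≥ ℓ|Y∩K| such vertices.

Summing over K counts each vertex of Z at most twice, so ℓ|Y| ≤ 2|Z|. The copy therefore has upper density at most (1+2/ℓ)/(2p). It follows that

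$$\limsup_{\Delta\to\infty}2\Delta\,c(\Delta)\le\frac{1+2/\ell}{1-2/\ell}.$$

Letting ℓ → ∞ completes the proof. ∎

## 5. The function f: proof of Theorem 4

We first recall the definition from [L]. For γ ∈ (−1,1) and a 1-Lipschitz function g : [0,∞) → ℝ with g(0) = 0, put

$$\Gamma_\gamma^\pm(g,\tau)=\min\{x:\gamma x\pm g(x)\ge\tau\},$$

where min ∅ = ∞. Taking the infimum over all such g, set

$$h(\gamma)=\inf_g\limsup_{\tau\to\infty}\frac{\Gamma^+_\gamma(g,\tau)+\Gamma^-_\gamma(g,\tau)}\tau.$$

For λ > 0, the value f(λ) is defined by

$$\frac1{1-f(\lambda)}=\frac{2\lambda}{(1+\lambda)^2}\,h\Big(\frac{\lambda-1}{\lambda+1}\Big)+\frac{2\lambda}{1+\lambda}.$$

By (3), it suffices to prove $f(\lambda)\ge f^*(\lambda)$ for λ > 0.

### Step 1: a change of coordinates

Put q = 1/λ, γ = (1−q)/(1+q) and θ = 2/(1+q). The functions u(x) = (x+g(x))/2 and v(x) = (x−g(x))/2 are continuous and nondecreasing, and they vanish at 0. They satisfy

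$$\gamma x+g=\theta(u-qv),\qquad \gamma x-g=\theta(v-qu).$$

For τ ≥ 0, let X(τ) be the least x with v−qu ≥ τ, and let Y(τ) be the least x with u−qv ≥ τ. We need only consider functions g for which these are always finite. Put

$$A(\tau)=u(X(\tau)),\qquad B(\tau)=v(Y(\tau)).$$

Both functions are nondecreasing and vanish at 0. By continuity,

$$v(X(\tau))=\tau+qA(\tau),\qquad u(Y(\tau))=\tau+qB(\tau).\tag{5}$$

Since u(x)+v(x) = x, we get

$$\Gamma_\gamma^+(g,\theta\tau)+\Gamma_\gamma^-(g,\theta\tau)=2\tau+(1+q)\big(A(\tau)+B(\tau)\big).$$

Substituting into the definition of f gives

$$\frac1{1-f(\lambda)}=2+qM,\qquad\text{where }M=\inf_g\limsup_{\tau\to\infty}\frac{A(\tau)+B(\tau)}\tau.\tag{6}$$

Fix g and m > 0 with limsup (A(τ)+B(τ))/τ < 1/m. We will bound m from above. Write $A_i=A(i)$ and $B_i=B(i)$. There is a constant K ≥ 0 such that

$$m(A_{i+1}+B_{i+1})\le i+K\quad\text{for all integers }i\ge0.\tag{7}$$

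### Step 2: a quadratic inequality

Define an infinite lattice path starting at (0,0). From (i,j) it moves as follows.

- If X(i) ≤ Y(j), it moves to (i+1,j). This step has *index* i and *weight* $A_{i+1}-A_i$. By (5) and the monotonicity of v, we have $B_j\ge i+qA_i$.
- Otherwise it moves to (i,j+1). This step has index j and weight $B_{j+1}-B_j$. By (5) and the monotonicity of u, we have $A_i\ge j+qB_j$.

Let $w_l$ and $\iota_l$ be the weight and index of the l-th step. If the path is at (I,J) after n steps, put

$$S_n=A_I+B_J,\qquad D_n=A_I-B_J,\qquad E_n=\sum_{l\le n}w_l^2.$$

Then $w_n=S_n-S_{n-1}=|D_n-D_{n-1}|$. The indices are unbounded and $S_n\ge\iota_n$, so $S_n\to\infty$.

A step of the first kind increases the product $A_iB_j$ by its weight times $B_j$. A step of the second kind increases it by its weight times $A_i$. Also,

$$2\sum_{i<I}(A_{i+1}-A_i)A_i=A_I^2-\sum_{i<I}(A_{i+1}-A_i)^2,$$

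and likewise for B. Summing over the first n steps gives

$$A_IB_J\ \ge\ \sum_{l\le n}w_l\iota_l+\frac q2\big(A_I^2+B_J^2-E_n\big).\tag{8}$$

Next we use a rearrangement that is standard in single-machine scheduling. List these n steps in nondecreasing order of index. Let $P_l$ be the total weight up to and including step l in this new order. Then $\sum_l w_lP_l=(S_n^2+E_n)/2$.

If $\iota_l=i$, then $P_l\le A_{i+1}+B_{i+1}$. By (7), $\iota_l\ge mP_l-K$. Therefore

$$\sum_{l\le n}w_l\iota_l\ \ge\ \frac m2\big(S_n^2+E_n\big)-KS_n.\tag{9}$$

Combine (8) and (9), using $4A_IB_J=S_n^2-D_n^2$ and $2(A_I^2+B_J^2)=S_n^2+D_n^2$. This gives

$$(2m-1+q)S_n^2+(1+q)D_n^2\ \le\ 2(q-m)E_n+4KS_n.\tag{10}$$

### Step 3: passing to the limit

If m ≥ q, divide (10) by $S_n^2$ and let n → ∞. This gives m ≤ (1−q)/2.

Now suppose that m < q, and put

$$\delta=\limsup_{n\to\infty}\frac{w_n}{S_n+S_{n-1}}\in[0,1].$$

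For every ε > 0 and all large n we have $w_n^2\le(\delta+\varepsilon)(S_n^2-S_{n-1}^2)$. Summing gives $\limsup E_n/S_n^2\le\delta$.

On the other hand, $w_n\le|D_n|+|D_{n-1}|$, which gives $\limsup|D_n|/S_n\ge\delta$. So (10) implies

$$2m-1+q+(1+q)\delta^2\le2(q-m)\delta.$$

With y = 1+δ ≥ 1, this rearranges to

$$m\le\psi(y):=1+2q-\frac{(1+q)y}2-\frac{2q}y.$$

Since ψ(1) = (1−q)/2, in both cases we have $m\le\max_{y\ge1}\psi(y)$. Hence $M\ge1/\max_{y\ge1}\psi(y)$.

The function ψ is concave on (0,∞). Its maximum there is at $y=2\sqrt{q/(1+q)}$, which exceeds 1 exactly when q > 1/3.

If λ ≥ 3, the maximum over y ≥ 1 is therefore (1−q)/2. By (6), 1/(1−f(λ)) ≥ 2/(1−q). That is, f(λ) ≥ (λ+1)/(2λ).

If λ < 3, the maximum is $(\sqrt{1+q}-\sqrt q)^2$, so $M\ge(\sqrt{1+q}+\sqrt q)^2$. By (6),

$$f(\lambda)\ \ge\ 1-\frac{\lambda^2}{2\lambda^2+\lambda+2+2\sqrt{1+\lambda}}\ =\ f^*(\lambda).$$

The last equality uses $(2\lambda^2+\lambda+2)^2-4(1+\lambda)=\lambda^2(4\lambda^2+4\lambda+9)$. ∎

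## 6. Infinite factors: proof of Theorem 5

We use the following result of Lamaison.

**Lemma 11** ([L, Lemma 2]). *Colour the edges and the vertices of $K_{\mathbb N}$ red and blue, and divide each vertex colour class into finitely many shades. For all positive integers r and s, there are a colour c and a subgraph W with $\bar d(V(W))\ge f(s/r)$ in which every component is one of the following:*

- *an isolated vertex of colour c;*
- *a $K_{r,s}$ with all edges of colour c, whose s-side lies in one shade of colour c and whose r-side lies in one shade of the other colour.*

Let I be a nonempty independent set of F that minimises |N(I)|/|I|. Put r = |I| and s = |N(I)|.

If s = 0, then ω·F has infinitely many isolated vertices. Embed its other vertices in a co-infinite subset of an infinite monochromatic clique, and use the isolated vertices to cover the rest of ℕ. This gives $\rho(\omega\cdot F)=1=f^*(0)$.

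Now let s ≥ 1. Splitting an independent set among the copies of F shows that λ(ω·F) = s/r. So (2) gives ρ(ω·F) ≤ f(s/r). By Theorem 4, it remains to prove the reverse inequality.

Fix a colouring of $K_{\mathbb N}$. Let T be the two-colour Ramsey number of $K_{|V(F)|}$, and let L > T be an integer.

**Preparing the shades.** By Lemma 6, there are finitely many ultrafilters $U_i$ and disjoint sets $S_i\subseteq C(U_i)$ that cover all but finitely many integers. Give $S_i$ and its vertices the colour of $U_i$.

In each $S_i$, choose a maximal family of disjoint copies of F whose edges have the colour *opposite* to that of $S_i$. Let Z be the set of vertices of all these copies, and put $Y=\bigcup_i(S_i\setminus Z)$. By maximality, any T vertices of $S_i\setminus Z$ contain a $K_s$ in the colour of $S_i$.

If Y is infinite, identify it with ℕ in increasing order. Apply Lemma 11 with shades $S_i\setminus Z$ and parameters rL and sL. We obtain a colour, say red, and a subgraph W on Y such that

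$$|V(W)\cap[n]|\ge\big(f(s/r)-o(1)\big)\,|Y\cap[n]|\tag{11}$$

along some sequence n → ∞. If Y is finite, choose the colour red and let W be empty.

**Seeds.** Consider a component $K_{rL,sL}$ of W. Its red side lies in one set $S_i\setminus Z$, so we can greedily find L−T disjoint red copies of $K_s$ in it. Split the r(L−T) *smallest* vertices of its blue side into sets of size r, and pair these sets with the cliques. For every n, this uses at least a fraction 1−T/L of the vertices of the blue side that lie in [n].

Call the following pairwise disjoint sets *seeds*:

1. the vertex sets of the red copies of F chosen in the blue sets $S_i$;
2. the unions of an r-set and its paired $K_s$;
3. the singletons {x}, where x lies in a red set $S_i$ and in no seed of type 2.

Their union A contains Z and all red vertices. If Y is finite, then A is cofinite. Otherwise

$$|A\cap[n]|\ge|Z\cap[n]|+(1-T/L)\,|V(W)\cap[n]|.$$

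Since Y ∪ Z is cofinite, in both cases we get, using (11),

$$\bar d(A)\ge(1-T/L)\,f(s/r).$$

Every seed extends to a red copy of F, and the added vertices can be chosen to avoid any given finite set. For type 1 there is nothing to add.

For type 2, map I to the r-set and N(I) to the clique. The clique lies in some red set $S_i\subseteq R(U_i)$. The remaining vertices of F have no neighbours in I. Choose their images one at a time in $R(U_i)$, each joined in red to the clique and to all previously added vertices. At each step the set of permitted choices belongs to $U_i$, so it is infinite.

For type 3, map any vertex of F to x and extend in the same way.

**Building the factor.** Enumerate the seeds. At stage j, discard the j-th seed if it meets a copy of F that has already been built. Otherwise extend it to a red copy of F. Choose the added vertices outside all earlier copies and outside all seeds that meet $[2^j]$. This excludes only finitely many vertices.

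A discarded seed that meets [n] contains a vertex added at some stage j with $2^j<n$. So at most $|V(F)|\log_2n$ discarded seeds meet [n], and the union of the discarded seeds has density zero.

The copies we build therefore form a red ω·F of upper density at least (1−T/L)f(s/r). Letting L → ∞ gives ρ(ω·F) ≥ f(s/r). ∎
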